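\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\mS{\mathbb{S}}
\def\CW{{\cal W}}
\def\CH{{\cal H}}
\def\CK{{\cal K}}
\def\bO{\overline{\Omega}}
\def\pei{{\rm pei}}
\def\pet{{\rm pet}}
\def\sym{{\rm sym}}
\def\fl{{\rm fl}}
\def\Lk{{\rm Lk}}
\def\ra{\rightarrow}
\def\v{\varphi}

\begin{document}

\title{The finiteness length of the group $\pei(\Z^n)$ of piecewise isometries of a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The group $\pei(\Z^n)$ consists of the permutations of $\Z^n$ obtained by cutting the lattice into finitely many orthants and moving each of them by an isometry. Bieri and Sach showed that it has type $F_{2^n-1}$ and left its exact finiteness length as an open problem. It is proved that $\pei(\Z^n)$ has type $F_{n2^n-1}$ but not type $FP_{n2^n}$. The finiteness length is also found for the groups of piecewise isometries and of piecewise translations of every orthohedral set, and for the groups of piecewise isometries of the affine Coxeter tessellations. These results are cases of one theorem, which holds for every periodic hyperplane arrangement and for every subgroup that contains a certain congruence subgroup. The main idea is to exhaust the congruence subgroup by groups of smaller rank whose finiteness length tends to infinity, and to read the answer from index characters.
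\end{abstract}

\section{Introduction}

Throughout, $\N=\{0,1,\ldots\}$; $\Gamma$ is a crystallographic group of $\R^N$ and $\Lambda$ is its lattice of translations; $\CH$ is a locally finite $\Gamma$-invariant family of hyperplanes with bounded chambers; $\Omega$ is the set of these chambers, the {\em tiles}. A set of tiles is {\em polyhedral} if it is a Boolean combination of half-spaces bounded by members of $\CH$. A group has type $F_m$ if it has a classifying space with finite $m$-skeleton, and type $FP_m$ if its trivial module $\Z$ has a projective resolution that is finitely generated in degrees $\leq m$. Both properties are unchanged on passing to a subgroup of finite index. The {\em finiteness length} $\fl(G)$ is the supremum of the numbers $m$ for which $G$ has type $F_m$.

\medskip

{\it Definition}, \cite{BS}. The {\em group $G(S)$ of piecewise isometries} of a polyhedral set $S$ consists of the permutations of $S$ that agree with an element of $\Gamma$ on each member of some finite partition of $S$ into polyhedral sets.

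\medskip

For the tessellation by unit cubes we have $\Omega=\Z^N$. The polyhedral sets are then the {\em orthohedral} sets, i.e. the finite disjoint unions of {\em orthants} (isometric copies of $\N^k$). The largest $k$ that occurs is the {\em rank} of $S$, and the number of orthants of this rank is its {\em height}. So, $\Z^n$ has rank $n$ and height $2^n$. The group $G(S)$ is denoted by $\pei(S)$ if $\Gamma={\rm Isom}(\Z^N)$ and by $\pet(S)$ if $\Gamma=\Z^N$. If $S$ consists of $h$ parallel rays then $\pet(S)$ is Houghton's group $H_h$, \cite{Ho}. The following is known.

\begin{theorem}\label{known}
\begin{enumerate}
\item \cite{Br} The group $H_h$ has type $F_{h-1}$ but not $FP_h$.
\item \cite{BS} If $S$ is a stack of $h$ parallel orthants of the same positive rank then $\fl(\pet(S))=h-1$.
\item \cite{BS} If $S$ has height $h$ then $\fl(\pei(S))\geq h-1$. In particular, $\fl(\pei(\Z^n))\geq 2^n-1$.
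\end{enumerate}
\end{theorem}

Bieri and Sach call the exact value of $\fl(\pei(\Z^n))$ ``a challenging open problem'', \cite[Section 1.3]{BS}. They expect the bound in statement 3 not to be sharp. They report a proof by Kilcoyne that $\pei(S)/\sym(S)$ is finitely presented for a stack of at least two quadrants, where $\sym(S)$ is the group of finitary permutations, and they ask whether this factor group behaves better than $\pei(S)$, \cite[Section 1.4]{BS}. Recently, Bieri, Feingold and Studenmund \cite{BFS} carried the germs and the normal series of \cite{BS} over to other Euclidean tessellations. We know of no improvement of statement 3. The aim of the paper is to prove the following.

\begin{itemize}
\item (Theorem \ref{ortho}.(1)) {\em If $S$ is an orthohedral set of rank $n\geq 1$ and height $h$ then $\pei(S)$ has type $F_{nh-1}$ but not $FP_{nh}$. In particular,}
$$\fl(\pei(\Z^n))=n2^n-1.$$
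\item (Theorem \ref{ortho}.(2)) {\em For every infinite orthohedral set $S$, the number $\fl(\pet(S))$ is given by an explicit count of orthants.}
\item (Theorem \ref{weyl}) {\em If $\Gamma$ is an affine Weyl group with finite Weyl group $W_0$ and $\Omega$ is its set of alcoves then $\fl(G(\Omega))=|W_0|-1$.}
\item (Theorem \ref{modsym}) {\em In rank $\geq 2$, the groups $\pei(S)/\sym(S)$ and $\pei(S)$ have the same finiteness length.}
\end{itemize}

There is a common source for these statements. A polyhedral set $S$ has finitely many maximal germs at infinity, and each of them is bounded by finitely many walls. Let $\CW$ be the set of all these walls. A subgroup $G^0(S)$ of finite index acts near each maximal germ by a translation. Recording how far each wall moves, we obtain a homomorphism $\rho:G^0(S)\ra\Z^\CW$. Its kernel $G^1(S)$ is the {\em congruence subgroup}. For a subgroup $A$ of $\rho(G^0(S))$, let $\mu(A)$ be the least number of nonzero coefficients in a nonzero linear form on $\R^\CW$ that has non-negative coefficients and vanishes on $A$.

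\begin{itemize}
\item (Theorem \ref{main}) {\em Let $S$ be an infinite polyhedral set, $G^1(S)\subseteq H\subseteq G(S)$ be a group, and $\mu=\mu(\rho(H\cap G^0(S)))$. Then $H$ has type $F_{\mu-1}$ but not $FP_\mu$.}
\end{itemize}

Here $\mu$ is the tameness invariant familiar from metabelian groups, \cite{BG}. For Houghton's groups, Theorem \ref{main} is a consequence of the work of Brown \cite{Br} and Zaremsky \cite{Za}.

\medskip

{\bf The structure of the proof of Theorem \ref{main}}. The proof has parallels with Bavula's computation \cite{Bav} of ${\rm K}_1(\mS_n)$, where $\mS_n$ is the polynomial algebra in $x_1,\ldots,x_n$ with commuting left inverses $y_1,\ldots,y_n$ adjoined. That computation rests on three facts. The stable linear group in $n-1$ variables is a congruence subgroup of the unit group of $\mS_n$. The layers between consecutive congruence subgroups are cut out by index characters. One-sided inverses can be completed to units, such as the matrix
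\begin{equation}\label{matrix}
\begin{pmatrix} x & 1-xy\\ 0& y\end{pmatrix}
\end{equation}
and the `current' units $\theta_{ij}(J)$. The current units permute the monomials, and as permutations of $\N^n$ they belong to $\pet(\N^n)$.

Each of the three facts has a counterpart for $G(S)$.
\begin{itemize}
\item The group $G^1(S)$ is a union of groups $G(U)$, where $U$ has smaller rank than $S$ and as many maximal germs as we wish. They play the part of the groups ${\rm GL}_k(\mS_{n-1})$, $k\ra\infty$.
\item Index characters $\chi_\tau$ vanish on the image of $\rho$ (Lemma \ref{index}), and so they bound $\mu$ from above.
\item The matrix (\ref{matrix}) bounds $\mu$ from below (Lemma \ref{dilation}). It forces the finiteness length of $G(U)$ to grow with the number of maximal germs, and this permits an induction on the rank.
\end{itemize}

The topological framework, an action on a space of injections, is due to Brown \cite{Br}. In higher rank it is due to Bieri and Sach \cite{BS}, who also introduced the germs and the filtration by rank. Our space is a cube complex, as in \cite{Lee} for Houghton's groups, and it has one direction for each wall of each maximal germ. When several walls of one germ are pushed outwards, the corners between them have to be placed too. As a result, the links are not simplicial complexes. We show that they are highly connected all the same (Lemma \ref{link}), and we obtain the negative half of the theorem from an explicit cocycle (Lemma \ref{sphere}). $\Box$

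\medskip

Section \ref{GERMS} deals with germs and embeddings of polyhedral sets. In Section \ref{CX}, the cube complex is constructed and Theorem \ref{main} is reduced to Theorem \ref{levels}, whose proof occupies Section \ref{PROOF}. In Section \ref{VALUES}, the number $\mu$ is computed for the cubical and the affine Coxeter tessellations.

\section{The germs of a polyhedral set and the groups $G^0(S)$ and $G^1(S)$}\label{GERMS}

In this section, the set of tiles is compactified, and three lemmas on moving polyhedral sets around are proved.

\medskip

{\bf The germs}. The family $\CH$ consists of finitely many $\Lambda$-orbits, hence of finitely many parallel classes, which we index by $i$. Numbering the slabs between consecutive hyperplanes of the $i$th class gives a function $f_i:\Omega\ra\Z$. There is a nonzero linear form $\ell_i$ on $\R^N$ such that
$$f_i(\omega+\lambda)=f_i(\omega)+\ell_i(\lambda)\qquad(\lambda\in\Lambda),$$
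and $f_i(\omega)-\ell_i(x)$ is bounded for $x\in\omega\in\Omega$. The hyperplanes $\ker(\ell_i)$ cut $\R^N$ into a fan of pointed cones that are rational with respect to $\Lambda$. Cones and their faces are always relatively open, and a cone counts as a face of itself.

The functions $f_i$ embed $\Omega$ in a product of copies of $[-\infty,+\infty]$. Let $\bO$ be the closure of the image. Its points are called {\em germs}. The group $\Gamma$ permutes the $f_i$ up to signs and constants, so it acts on $\bO$. The tiles are isolated and dense in $\bO$, and the polyhedral sets are the traces on $\Omega$ of the compact open subsets of $\bO$.

In order to have disjoint unions, from now on a {\em polyhedral set} is a compact open subset of $\bO\times\N$; the second coordinate is suppressed. An {\em embedding} of polyhedral sets is an injective map that is given near each germ by an element of $\Gamma$ (and a change of the second coordinate). An {\em isomorphism} is a bijective embedding, and $G(S)$ is the group of automorphisms of $S$.

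For a germ $\xi$, let $E_\xi$ be the common kernel of the forms $\ell_i$ with $f_i(\xi)$ finite, $\Lambda_\xi:=\Lambda\cap E_\xi$, and
$$C(\xi):=\{v\in E_\xi\,|\,\pm\ell_i(v)>0\ {\rm whenever}\ f_i(\xi)=\pm\infty\}.$$
This set is not empty. Indeed, take points in a sequence of tiles converging to $\xi$. They stay at a bounded distance from $E_\xi$, and their projections to $E_\xi$ eventually lie in $C(\xi)$. So, $C(\xi)$ is a cone of the fan. Its dimension is the {\em rank} of $\xi$, and its faces of codimension one are the {\em walls} of $\xi$. The {\em rank} of a polyhedral set is the largest rank of its germs.

For each wall $w$ of $\xi$, choose $\ell_w=\pm\ell_i$ that is zero on $w$ and positive on $C(\xi)$, and put $f_w:=\pm f_i+{\rm const}$ with the same sign and an integer constant. For a family of integers $c=(c_w)$, let
$$D_\xi(c):=\{\eta\in\bO\,|\,f_i(\eta)=f_i(\xi)\ {\rm if}\ f_i(\xi)\ {\rm is\ finite};\ \ f_w(\eta)\geq c_w\ {\rm for\ all}\ w\}.$$
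Translation by $\lambda\in\Lambda_\xi$ maps $D_\xi(c)$ onto $D_\xi(c+(\ell_w(\lambda))_w)$.

\begin{lemma}\label{local}
Let $\eta\in D_\xi(c)$.
\begin{enumerate}
\item $C(\eta)$ is a face of $C(\xi)$, and it is a proper face unless $\eta=\xi$. The sets $D_\xi(c)$ form a basis of compact open neighbourhoods of $\xi$.
\item Let $C$ be a face of $C(\xi)$ that has $C(\eta)$ as a face, and let $\nu\in\Lambda\cap C$. Then $\eta+m\nu$ converges, as $m\ra\infty$, to a germ of $D_\xi(c)$ with cone $C$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The closure of $C(\xi)$ is $\{v\in E_\xi\,|\,\ell_w(v)\geq0\ {\rm for\ all}\ w\}$, and it contains $C(\eta)$. If the two cones are equal then $\eta$ and $\xi$ have the same infinite coordinates, and they have the same finite ones by the definition of $D_\xi(c)$. A germ that lies in all the sets $D_\xi(c)$ has $f_w=+\infty$ for all $w$, so it has cone $C(\xi)$ and equals $\xi$. The last claim follows by compactness.

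2. If $\ell_i(\nu)=0$ then $f_i(\eta)$ is finite and does not change. Otherwise, $f_i(\eta+m\nu)$ tends to infinity with the sign of $\ell_i(\nu)$. $\Box$

\medskip

{\bf The types}. The {\em type} of a germ is its $\Gamma$-orbit. By Lemma \ref{local}, every germ is a limit $\lim(\omega+m\nu)$ that depends only on a tile $\omega$ and a cone. Hence there are finitely many types. We write $\tau<\tau'$ if $\tau'\neq\tau$ lies in the closure of $\tau$. In this case every neighbourhood of a germ of type $\tau'$ contains infinitely many germs of type $\tau$. By Lemma \ref{local}, all germs of $D_\xi(c)\setminus\{\xi\}$ have smaller type and smaller rank than $\xi$. In particular, $<$ is a partial order.

Let $\#_\tau(S)$ be the number of germs of type $\tau$ in $S$. A type that occurs in $S$ is {\em maximal} in $S$ if no larger type occurs in $S$. By compactness, this happens iff $\#_\tau(S)$ is finite. Germs of maximal type are called {\em maximal}.

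\begin{lemma}\label{embed}
If $\#_\tau(T)\leq\#_\tau(U)$ for every type $\tau$ that is maximal in $T$ then $T$ embeds in $U$.
\end{lemma}

{\it Proof}. We use induction on the rank of $T$. Choose disjoint neighbourhoods $D_\xi(c)\subseteq T$ of the maximal germs $\xi$ of $T$, so small that their union has an embedding $\iota$ in $U$. The rest $T'$ of $T$ has smaller rank, and each type $\tau$ in $T'$ lies below a maximal type of $T$. Precede $\iota$ by the translation of each $D_\xi(c)$ by $m\nu_\xi$, where $\nu_\xi\in\Lambda\cap C(\xi)$. As $m\ra\infty$, the images shrink to the finite set of the germs $\iota(\xi)$. So, the number of germs of type $\tau$ in their complement in $U$ tends to infinity, or is infinite. For large $m$, the set $T'$ embeds in this complement, by induction. $\Box$

\medskip

Now fix an infinite polyhedral set $S$. A type is {\em critical} if it is maximal among the non-maximal types of $S$, and germs of critical type are called {\em critical}. A polyhedral set is {\em small} if all its germs have non-maximal types of $S$. A small set has smaller rank than $S$ and has finitely many critical germs. Each of its other types lies below a critical type. Therefore, by Lemma \ref{embed},
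\begin{equation}\label{room}
\mbox{a small set $T$ embeds in $U$ if $\#_\tau(U)\geq\max\{1,\#_\tau(T)\}$ for all critical $\tau$.}
\end{equation}

\begin{lemma}\label{homog}
Let $\alpha,\beta:T\ra R$ be embeddings of small sets such that $R\setminus\alpha(T)$ has at least two germs of each critical type. Then $\beta=g\alpha$ for some $g\in G(R)$.
\end{lemma}

{\it Proof}. Cut $T$ into polyhedral sets $T_1,T_2,\ldots$, finite in number, with at most one critical germ in each. Suppose that $\alpha=\beta$ on $T_1,\ldots,T_{j-1}$. By (\ref{room}), there is an embedding $\iota$ of $T_j$ in $R\setminus(\alpha(T)\cup\beta(T_j))$. Let $g_1$ be the involution that exchanges $\alpha(\eta)$ and $\iota(\eta)$ for $\eta\in T_j$ and fixes all other germs. Let $g_2$ be the similar involution for $\iota$ and $\beta$. Then $g_2g_1\alpha=\beta$ on $T_1,\ldots,T_j$, and $g_2g_1\alpha$ still satisfies the hypothesis. $\Box$

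\medskip

{\bf The homomorphism $\rho$}. Let $\CW$ be the disjoint union of the sets of walls of the maximal germs $a$ of $S$. The space $\R^\CW$ is ordered coordinatewise, $e_w$ are its basis vectors, and $e_J:=\sum_{w\in J}e_w$. For $c\in\Z^\CW$, let
$$D(c):=\bigsqcup_aD_a(c).$$
Fix $c^0$ such that the sets $D_a(c^0)$ are disjoint subsets of $S$. For $c\geq c^0$, we regard $D(c)$ as a subset of $S$. The forms $\ell_w$ identify $\bigoplus_a\Lambda_a$ with a subgroup $L$ of $\Z^\CW$.

For each $a$, fix a vector $\nu_a\in\Lambda\cap C(a)$ and a tile $\omega_a$ that has the same coordinates as $a$ wherever those of $a$ are finite. We normalize $f_w(\omega_a)=-1$ for the walls $w$ of $a$. Let $u\in L$ be the vector with $u_w:=\ell_w(\nu_a)$. Then $u_w\geq1$ for all $w$.

Let $G^0(S)$ be the group of all $g\in G(S)$ that coincide near each maximal germ $a$ with a translation $\lambda_a(g)\in\Lambda_a$. It has finite index in $G(S)$, since $G(S)$ permutes the maximal germs and $\Lambda_a$ has finite index in the stabilizer of $a$ in $\Gamma$. The map
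$$\rho:G^0(S)\ra L\subseteq\Z^\CW,\qquad g\mapsto(\lambda_a(g))_a,$$
is a homomorphism, and its kernel is $G^1(S)=\bigcup_{c\geq c^0}G(S\setminus D(c))$. The number $\mu(A)$ was defined in the Introduction.

\begin{lemma}\label{dilation}
If $S$ has more than $m$ germs of each maximal type then $\mu(\rho(G^0(S)))>m$.
\end{lemma}

{\it Proof}. Let $\v\neq0$ be a form with non-negative coefficients, at most $m$ of which are nonzero. It involves the walls of at most $m$ maximal germs. Let $a$ be one of them, and let $\gamma a$, $\gamma\in\Gamma$, be a germ of $S$ of the same type that is not one of them. Choose $O=D_a(c)$ such that $O$ and $\gamma O$ are disjoint subsets of $S$. Define $\theta\in G^0(S)$ to be the identity outside $O\cup\gamma O$, and
$$\theta(\eta)=\eta+\nu_a,\quad\theta(\gamma(\eta+\nu_a))=\gamma\eta\quad(\eta\in O),\qquad\theta(\gamma\eta)=\eta\quad(\eta\in O\setminus(O+\nu_a)).$$
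This is the matrix (\ref{matrix}), with $x$ the translation by $\nu_a$. The vector $\rho(\theta)$ is positive on the walls of $a$ and is zero outside the walls of $a$ and $\gamma a$. Hence $\v(\rho(\theta))>0$. $\Box$

\section{The complex $X$ and the finiteness length of the group $H$}\label{CX}

In this section, Theorem \ref{main} is deduced from Theorem \ref{levels}, which is established in Section \ref{PROOF}.

For $c\in\Z^\CW$, let $X_c$ be the set of embeddings $\alpha:D(c)\ra S$ that are the identity near each maximal germ. The complement
$$U_\alpha:=S\setminus\alpha(D(c))$$
is small. For $c\leq c'$ there is a restriction map $X_c\ra X_{c'}$. For $g\in G^0(S)$, let $t_g:D(c)\ra D(c+\rho(g))$ be the translation of each $D_a(c)$ by $\lambda_a(g)$, and put
$$g\cdot\alpha:=g\alpha t_g^{-1}\in X_{c+\rho(g)}.$$
This action commutes with restriction, and $U_{g\cdot\alpha}=gU_\alpha$.

\medskip

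{\bf The index characters}. For a wall $w$ of a maximal germ $a$ and $j\in\Z$, let $E(w,j)$ be the set of germs in $\bigcup_cD_a(c)$ that have cone $w$ and $f_w=j$. On these germs, $f_{w'}=+\infty$ for all other walls $w'$ of $a$. The set $E(w,j)$ is finite, since it consists of germs of the largest possible rank in the polyhedral set $D_a(c)\setminus D_a(c+e_w)$, where $c_w=j$. Translation by $\nu_a$ maps it onto $E(w,j+u_w)$. For a critical type $\tau$, let $m_{\tau,w}$ be the mean value of the periodic function $j\mapsto\#_\tau(E(w,j))$, and
$$\chi_\tau(y):=\sum_{w\in\CW}m_{\tau,w}\,y_w\qquad(y\in\R^\CW).$$
The cone of a critical germ of $D_a(c)$ is a wall of $a$. Otherwise Lemma \ref{local}.(2) would give a type strictly between its type and the type of $a$. Hence
\begin{equation}\label{slabs}
\mbox{the critical germs of $D(c)\setminus D(c')$, $c\leq c'$, are those of the sets $E(w,j)$, $c_w\leq j<c'_w$.}
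\end{equation}

\begin{lemma}\label{index}
The form $\chi_\tau$ is nonzero, has non-negative coefficients and vanishes on $\rho(G^0(S))$. There is a constant $b$ such that $|\#_\tau(U_\alpha)-\chi_\tau(c)|\leq b$ for all $c$, all $\alpha\in X_c$ and all critical $\tau$.
\end{lemma}

{\it Proof}. Some $D_a(c)$ contains infinitely many germs of type $\tau$, so $\chi_\tau\neq0$. Choose $c'\geq c,c^0$ such that $\alpha$ is the inclusion on $D(c')$. Then
$$\#_\tau(U_\alpha)=\#_\tau(S\setminus D(c^0))+\#_\tau(D(c^0)\setminus D(c'))-\#_\tau(D(c)\setminus D(c')),$$
and the estimate follows from (\ref{slabs}) and periodicity. Applying it to $g^m\cdot\alpha$, we see that $\chi_\tau(c+m\rho(g))$ is bounded in $m$. So, $\chi_\tau(\rho(g))=0$. $\Box$

\medskip

In particular, the number $\mu(A)$ is finite for every subgroup $A$ of $\rho(G^0(S))$.

\begin{lemma}\label{trans}
If $\alpha\in X_c$ and $\#_\tau(U_\alpha)\geq2$ for all critical $\tau$ then $X_c=G^1(S)\cdot\alpha$.
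\end{lemma}

{\it Proof}. Let $\beta\in X_c$. Choose $c'\geq c,c^0$ such that $\alpha$ and $\beta$ are both the inclusion on $D(c')$. Apply Lemma \ref{homog} to $T=D(c)\setminus D(c')$ and $R=S\setminus D(c')$. $\Box$

\medskip

{\bf The cube complex $X$}. Let $X$ be the space of pairs $(\alpha,y)$, where $\alpha\in X_c$ and $c\leq y\in\R^\CW$, modulo the identifications $(\alpha,y)=(\alpha|_{D(c')},y)$ for $c\leq c'\leq y$. It is a cube complex. Its cubes are
$$[\alpha,J]:=\{\alpha\}\times(c+[0,1]^J),\qquad\alpha\in X_c,\ J\subseteq\CW.$$
We say that this cube has {\em bottom} $c$ and {\em top} $c+e_J$. Put
$$p(\alpha,y):=y,\qquad g(\alpha,y):=(g\cdot\alpha,y+\rho(g)),\qquad(\alpha,y)+\delta:=(\alpha,y+\delta),$$
where $g\in G^0(S)$ and $\delta\in\R^\CW_{\geq0}$. The last operation is continuous, and we call it the {\em flow}.

Let $X^+$ be the set of points $(\alpha,y)$ where $\alpha$ is the inclusion of $D(c^0)$. The map $p$ identifies $X^+$ with the convex set $c^0+\R_{\geq0}^\CW$. Every $\alpha$ is the inclusion on some $D(c')$, and so
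\begin{equation}\label{flow}
\mbox{for every compact $Q\subseteq X$, we have $Q+tu\subseteq X^+$ for all large $t$.}
\end{equation}
Therefore, $X$ is contractible.

Fix a group $H$ with $G^1(S)\subseteq H\subseteq G^0(S)$. Let $V$ be the real span of $\rho(H)$, and $\mu:=\mu(\rho(H))$. By Lemma \ref{index}, $u\notin V$. Consider the $H$-invariant subspaces
$$Z_t:=p^{-1}(V+tu),\qquad Z_{[r,r']}:=\bigcup_{r\leq t\leq r'}Z_t.$$
The flow along $u$ is a deformation retraction of $Z_{[r,r']}$ onto $Z_{r'}$.

\begin{theorem}\label{levels}
Let $r_0$ be a sufficiently large integer, and let $r\geq r_0$ be an integer.
\begin{enumerate}
\item Every map from a finite complex of dimension $\leq\mu-2$ to $Z_r$ is null-homotopic in $Z_{[r,r+2]}$.
\item The homomorphism $\widetilde H_{\mu-1}(Z_{r_0})\ra\widetilde H_{\mu-1}(Z_{[r_0,r]})$ is nonzero.
\end{enumerate}
\end{theorem}

We use Brown's criterion \cite[Theorems 2.2 and 3.2]{Br} in the following form. Let $H$ act on a contractible CW-complex with cell stabilizers of type $F_\mu$, and let the complex be an increasing union of invariant subcomplexes $K_r$ that are finite modulo $H$. A direct system is {\em essentially trivial} if each of its terms maps trivially to some later term. For $1\leq m\leq\mu$, the group $H$ has type $FP_m$ iff the systems $\widetilde H_j(K_r)$, $j<m$, are essentially trivial. If $\mu\geq2$, the group $H$ is finitely generated and the system $\pi_1(K_r)$ is essentially trivial, then $H$ is finitely presented. Recall also that a finitely presented group of type $FP_m$ has type $F_m$.

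\begin{theorem}\label{main}
Let $S$ be an infinite polyhedral set, $G^1(S)\subseteq H\subseteq G(S)$ be a group, and $\mu=\mu(\rho(H\cap G^0(S)))$. Then $H$ has type $F_{\mu-1}$ but not type $FP_\mu$.
\end{theorem}

{\it Proof}. We may assume that $H\subseteq G^0(S)$, and we use induction on the rank of $S$. The forms $\chi_\tau$ vanish on $V$ and are positive on $u$. By Lemma \ref{index}, we can take $r_0$ so large that
\begin{equation}\label{deep}
\#_\tau(U_\alpha)\geq\mu+1\geq2\quad\mbox{for all critical }\tau
\end{equation}
whenever a cube $[\alpha,J]$ meets $Z:=\bigcup_{t\geq r_0}Z_t$. The intersections of the cubes with the sets $Z_r$ and $Z_{[r,r+1]}$, for integers $r\geq r_0$, are convex polytopes. They make $Z$ an $H$-CW-complex. It is contractible by (\ref{flow}), since $p(Z\cap X^+)$ is convex.

The group $\rho(H)$ is a lattice in $V$. So, only finitely many $\rho(H)$-orbits of cubes of $\R^\CW$ meet $V+[r_0,r]u$. By Lemma \ref{trans}, the subcomplex $K_r:=Z_{[r_0,r]}$ is finite modulo $H$.

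An element $g$ that stabilizes a cell stabilizes the smallest cube $[\alpha,J]$ containing it. Then $\rho(g)=0$ and $g\alpha=\alpha$. Hence the stabilizer of the cell is $G(U_\alpha)$. If $U_\alpha$ is finite then so is this group. Otherwise, $U_\alpha$ has smaller rank than $S$, and by (\ref{deep}) its maximal types are the critical types of $S$, each occurring more than $\mu$ times. By Lemma \ref{dilation} and induction, $G(U_\alpha)$ has type $F_\mu$.

By Theorem \ref{levels}.(1), the systems $\widetilde H_j(K_r)$, $j\leq\mu-2$, are essentially trivial, and so is $\pi_1(K_r)$ if $\mu\geq3$. Hence $H$ has type $F_{\mu-1}$. By Theorem \ref{levels}.(2), the system $\widetilde H_{\mu-1}(K_r)$ is not essentially trivial. Hence $H$ does not have type $FP_\mu$. $\Box$

\section{Proof of Theorem \ref{levels}}\label{PROOF}

The proof has three parts. We find the connectivity of the links, use it to lower maps of small dimension from one level $Z_t$ to the next, and construct a sphere that cannot be filled below its own level.

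\medskip

{\bf The links}. Let $\alpha\in X_c$ and $\emptyset\neq I\subseteq\CW$. The {\em link} $\Lk_I(\alpha)$ is the cell complex that has a simplex $\sigma=(J,\beta)$, of dimension $|J|-1$, for each non-empty $J\subseteq I$ and each $\beta\in X_{c-e_J}$ extending $\alpha$. The faces are given by restriction. We call $J$ the set of {\em colours} of $\sigma$, and $\beta(D(c-e_J))\cap U_\alpha$ the {\em image} of $\sigma$. Put
$$T_J:=D(c-e_J)\setminus\bigcup_{w\in J}D(c-e_J+e_w).\qquad{\rm Then}\qquad D(c-e_J)=D(c)\sqcup\bigsqcup_{\emptyset\neq J'\subseteq J}T_{J'}.$$
So, a simplex with colours $J$ is a family of embeddings $T_{J'}\ra U_\alpha$, $\emptyset\neq J'\subseteq J$, with disjoint images. In general it is not determined by its vertices.

The sets $T_J$ are small. By (\ref{slabs}), only those with $|J|=1$ can contain critical germs. By periodicity, there is an integer $d\geq1$, independent of $c$, such that these sets contain at most $d$ critical germs altogether.

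\begin{lemma}\label{flag}
Let $M$ be a flag complex whose vertices are coloured by a finite non-empty set $I$, with adjacent vertices having different colours. Suppose that each colour $w$ has a vertex $v_w$ that is adjacent to all vertices of the other colours. Then $M$ is $(|I|-2)$-connected.
\end{lemma}

{\it Proof}. For $|I|=1$, the claim is that $M\neq\emptyset$. In general, $M$ is obtained from the star of $v_w$ by adding the other vertices of colour $w$. These are pairwise non-adjacent, and their links satisfy the hypothesis for $I\setminus\{w\}$. Use induction. $\Box$

\begin{lemma}\label{link}
If $\#_\tau(U_\alpha)\geq d(d+1)$ for all critical $\tau$ then $\Lk_I(\alpha)$ is $(|I|-2)$-connected.
\end{lemma}

{\it Proof}. Let $F$ be a finite subcomplex of dimension $\leq|I|-2$, possibly empty. We extend the inclusion of $F$ in the link to a map of a non-empty complex $\widehat F\supseteq F$ in which $F$ is null-homotopic.

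Choose disjoint sets $B_0,\ldots,B_d\subseteq U_\alpha$, each consisting of $d$ germs of every critical type. Choose disjoint polyhedral neighbourhoods $O_j\subseteq U_\alpha$ of the sets $B_j$. Take them so small that the image of a simplex of $F$ meets $O_j$ only if it meets $B_j$.

The simplices of $\widehat F$ are the pairs $(\sigma,\pi)$, not both empty, such that
\begin{itemize}
\item $\sigma$ is a simplex of $F$ or is empty;
\item $\pi$ is a function with values in $\{0,\ldots,d\}$, defined on a subset of $I$ that contains no colour of $\sigma$;
\item the image of $\sigma$ misses $B_j$ for every value $j$ of $\pi$.
\end{itemize}
The colours of $(\sigma,\pi)$ are those of $\sigma$ together with the domain of $\pi$. The faces are given by restricting the set of colours.

For each simplex $z=(\sigma,\pi)$ with $\pi\neq\emptyset$, let $J(z)$ be its set of colours, and choose a value $j(z)$ of $\pi$. For a fixed $j$, the disjoint union of the sets $T_{J(z)}$ with $j(z)=j$ has at most $d$ critical germs, since only the vertices $z$ contribute, at most one of each colour. By (\ref{room}), this union embeds in $O_j$. We obtain embeddings $\psi_z:T_{J(z)}\ra O_{j(z)}$ with pairwise disjoint images. To a simplex $(\sigma,\pi)$ we assign the extension of $\alpha$ given by $\sigma$ and by the maps $\psi_z$, where $z$ runs through those faces of $(\sigma,\pi)$ that are not faces of $\sigma$. It is injective, by the choice of the sets $O_j$. The assignment respects faces, so it is a map $\widehat F\ra\Lk_I(\alpha)$ extending the inclusion of $F$.

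For a simplex $\sigma$ of $F$, let $M(\sigma)\subseteq\widehat F$ consist of the simplices $(\sigma',\pi)$ with $\sigma'$ a face of $\sigma$ or empty. The critical germs in the image of $\sigma'$ are those in the images of its vertices. Hence $M(\sigma)$ is a flag complex. The image of $\sigma$ has at most $d$ critical germs, so it misses some $B_j$. The vertices $(\emptyset,w\mapsto j)$, $w\in I$, then satisfy the hypothesis of Lemma \ref{flag}, and $M(\sigma)$ is $(|I|-2)$-connected.

The complexes $M(\sigma)$ increase with $\sigma$. Each of them contains $\sigma$ and a fixed vertex $(\emptyset,w\mapsto0)$. Therefore, a homotopy from the inclusion $F\subseteq\widehat F$ to the constant map at this vertex can be built by induction on skeleta, with $\sigma\times[0,1]$ mapped to $M(\sigma)$. $\Box$

\medskip

{\bf Lowering a map}. The linear forms with non-negative coefficients that vanish on $V$ form a rational polyhedral cone. Let $\Phi$ be a finite set of nonzero generators of this cone with integer coefficients. Each $\v\in\Phi$ has at least $\mu$ nonzero coefficients, and some $\v\in\Phi$ has exactly $\mu$. By Farkas' lemma,
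$$P_t:=\{y\in\R^\CW\,|\,\v(y)\leq t\v(u)\ {\rm for\ all}\ \v\in\Phi\}=V+tu-\R_{\geq0}^\CW.$$

For $s\in\Z^\Phi$, let $Y(s)$ be the subcomplex of the cubes whose top $c'$ satisfies $\v(c')\leq s_\v$ for all $\v\in\Phi$. Let $Y(s,l)\subseteq Y(s)$ consist of the cubes whose bottom $c$ also satisfies $\v(c)\geq l\v(u)$ for all $\v\in\Phi$. For an integer $t$, put $s(t):=(t\v(u))_{\v\in\Phi}$. Since $u_w\geq1$ for all $w$,
\begin{equation}\label{nested}
Y(s(t))\subseteq p^{-1}(P_t)\subseteq Y(s(t+1)),\qquad Z_{[r,t]}\subseteq Y(s(t+1),r-1).
\end{equation}
The forms $\chi_\tau$ belong to the cone generated by $\Phi$. By Lemma \ref{index}, there is an integer $r_1$ such that Lemma \ref{link} applies to every vertex of every complex $Y(s,r_1)$.

\begin{lemma}\label{push}
Let $l\geq r_1$, and let $s'$ be obtained from $s$ by adding $1$ to one coordinate $s_\v$. There is a complex $Y$ such that
$$Y(s',l)\cup Y(s,l-1)\subseteq Y\subseteq Y(s',l-1)$$
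and the pair $(Y,Y(s,l-1))$ is $(\mu-1)$-connected.
\end{lemma}

{\it Proof}. Let $I$ be the support of $\v$. Call a cube $q=[\alpha,J]$ of $Y(s',l)$ {\em level} if $J\cap I=\emptyset$ and $\v$ takes the value $s'_\v$ on $p(q)$. For a level cube $q$, let $M_q$ be the union of $q$ and the cubes $[\beta,J\cup J']$, where $(J',\beta)$ is a simplex of $\Lk_I(\alpha)$. These cubes have the same top as $q$, and they lie in $Y(s',l-1)$. Every cube of $Y(s',l)$ that is not in $Y(s,l)$ is one of them, for exactly one $q$. Let $Y$ be the union of $Y(s,l-1)$ and all the sets $M_q$.

Glue cubes $[-1,0]^{J'}$, one for each simplex $(J',\beta)$ of the link, along their faces through $0$. The result is the cone $\Delta$ over $\Lk_I(\alpha)$, and the link is the part of $\Delta$ where some coordinate equals $-1$. Add the sets $M_q$ to $Y(s,l-1)$ in the order of increasing $\dim(q)$. Adding $M_q$ amounts to attaching $q\times\Delta$ along
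$$(\partial q\times\Delta)\cup(q\times\Lk_I(\alpha)).$$
By Lemma \ref{link}, this is a $(\dim(q)+|I|-1)$-connected pair, and $|I|\geq\mu$. $\Box$

\medskip

From now on, $r_0$ is any integer with $r_0\geq r_1+1+3\sum_{\v\in\Phi}\v(u)$.

\begin{corollary}\label{descent}
Let $s(t)\leq s\leq s(t+3)$, and let $Q$ be a finite complex of dimension $\leq\mu-1$. Every map $f:Q\ra Y(s,r_0-1)$ is homotopic in $Y(s)$ to a map into $Y(s(t))$. The homotopy can be taken constant on any given subcomplex that $f$ maps into $Y(s(t))$.
\end{corollary}

{\it Proof}. Pass from $s$ to $s(t)$ in at most $3\sum\v(u)$ unit steps, and apply Lemma \ref{push} at each step. Each step lowers $l$ by one, so $l$ never drops below $r_1$. $\Box$

\medskip

A {\em lift to level $t$} of a map $f:Q\ra X$ is a map $f+\delta:Q\ra Z_t$, where $\delta:Q\ra\R_{\geq0}^\CW$ is continuous.

\begin{lemma}\label{lift}
Let $Q$ be a finite complex. Any two lifts of $f:Q\ra X$ to level $t$ are homotopic in $Z_t$. If $f(Q)\subseteq Y(s(t))$ then $f$ has a lift to level $t+1$, and $f$ is homotopic to this lift in $Y(s(t+2))$.
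\end{lemma}

{\it Proof}. A convex combination of two admissible functions $\delta$ is admissible. This proves the first claim. Let $f(Q)\subseteq Y(s(t))$ and $x_0\in Q$. Since $pf(x_0)\in P_t$, there is $\delta_0\geq0$ with $pf(x_0)+\delta_0\in V+tu$. The function
$$\delta(x):=\delta_0+u+pf(x_0)-pf(x)$$
is positive near $x_0$, and $pf(x)+\delta(x)\in V+(t+1)u$. Glue such functions by a partition of unity. The homotopy $f+\theta\delta$, $0\leq\theta\leq1$, stays in $p^{-1}(P_{t+1})\subseteq Y(s(t+2))$. $\Box$

\medskip

{\bf Proof of Theorem \ref{levels}.(1)}. Let $f:Q\ra Z_r$, where $\dim(Q)\leq\mu-2$. For an integer $t\geq r$, put $f_t:=f+(t-r)u:Q\ra Z_t$. By (\ref{flow}), the map $f_t$ is null-homotopic in $Z_t$ for large $t$, since $p(Z_t\cap X^+)$ is convex.

Suppose that this holds for some $t\geq r+3$. Then $f$ extends to a map of the cone over $Q$ into $Z_{[r,t]}\subseteq Y(s(t+1),r_0-1)$. By (\ref{nested}), $f(Q)\subseteq Y(s(t-2))$. By Corollary \ref{descent}, $f$ has an extension to the cone with values in $Y(s(t-2))$. Lift this extension to level $t-1$. The restriction of the lift to $Q$ is a lift of $f$, so it is homotopic to $f_{t-1}$ in $Z_{t-1}$ (Lemma \ref{lift}). Hence $f_{t-1}$ is null-homotopic in $Z_{t-1}$. By descending induction, $f_{r+2}$ is null-homotopic in $Z_{r+2}$. $\Box$

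\medskip

{\bf The essential sphere}. Fix $\v\in\Phi$ whose support $I$ has exactly $\mu$ elements.

\begin{lemma}\label{sphere}
Let $r$ be a large integer, and let $s$ be obtained from $s(r)$ by subtracting $1$ from the coordinate at $\v$. There is a map $z:S^{\mu-1}\ra Y(s,r-1)$ whose class in $\widetilde H_{\mu-1}(Y(s))$ is nonzero.
\end{lemma}

{\it Proof}. Let $c=ru$, and let $\alpha\in X_c$ be the inclusion. As $r$ is large, $\#_\tau(U_\alpha)\geq2d$ for all critical $\tau$. By (\ref{room}), there are embeddings
$$\psi_{J,\epsilon}:T_J\ra U_\alpha,\qquad\emptyset\neq J\subseteq I,\quad\epsilon\in\{0,1\}^J,$$
with pairwise disjoint images. For $\epsilon\in\{0,1\}^I$, let $\beta_\epsilon\in X_{c-e_I}$ be the extension of $\alpha$ by the maps $\psi_{J,\epsilon|_J}$. The $2^\mu$ cubes $[\beta_\epsilon,I]$ fit together around the vertex $\alpha$ to give a map of the ball $[-1,1]^I$ to $X$. Let $z$ be its restriction to the boundary. On each boundary cube, one of the coordinates $y_w$, $w\in I$, equals $c_w-1$. So, $z$ takes values in $Y(s,r-1)$.

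Orient the cubes by means of a fixed order on $\CW$. Define a cellular $\mu$-cochain $\kappa$ on $X$ as follows. Put $\kappa([\beta,I])=1$ if $\beta\in X_{c'}$, where $c'_w=c_w-1$ for all $w\in I$, and
\begin{equation}\label{agree}
\mbox{$\beta=\beta_0$ on $D(c'')$ for some $c''\geq c',\,c-e_I$ with $c''_w=c_w-1$ for all $w\in I$.}
\end{equation}
Put $\kappa=0$ on all other $\mu$-cubes. A $(\mu+1)$-cube either has no face with directions $I$ or has two opposite ones. In the second case $\kappa$ takes the same value on both. Hence $\kappa$ is a cocycle. It vanishes on $Y(s)$, since the top of a cube with $\kappa=1$ has $\v=\v(c)>s_\v$.

Let $w\in I$ be a wall of $a$, and let $\nu\in\Lambda\cap w$. The germ $\lim_m(\omega_a+r\nu_a+m\nu)$ has $f_w=c_w-1$, and $f_{w'}=+\infty$ for the other walls $w'$ of $a$. So, it lies in $T_{\{w\}}\cap D(c'')$ for every $c''$ as in (\ref{agree}). If $\epsilon_w=1$ then $\beta_\epsilon$ and $\beta_0$ have disjoint images on $T_{\{w\}}$. Therefore, $\kappa([\beta_\epsilon,I])=0$ for all $\epsilon\neq0$, and $\kappa$ takes the value $\pm1$ on the ball.

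If $z$ bounded a chain in $Y(s)$ then the difference of the ball and this chain would be a $\mu$-cycle on which $\kappa$ is nonzero. This is impossible, as $X$ is contractible. $\Box$

\medskip

{\bf Proof of Theorem \ref{levels}.(2)}. Take $r\geq r_0+2$ large, and $s$ and $z$ as in Lemma \ref{sphere}. Notice that $Y(s(r-1))\subseteq Y(s)$. By Corollary \ref{descent}, $z$ is homotopic in $Y(s)$ to a map into $Y(s(r-3))$. By Lemma \ref{lift}, it is then homotopic in $Y(s)$ to a map into $Z_{r-2}$.

Suppose that $z$ is homotopic in $Y(s)$ to a map into $Z_t$, where $r_0<t\leq r-2$. We have $Z_t\subseteq Y(s(t+1),r_0-1)$. Corollary \ref{descent} moves the map into $Y(s(t-2))$, and Lemma \ref{lift} moves it into $Z_{t-1}$. Both homotopies stay in $Y(s(r-1))$.

So, $z$ is homotopic in $Y(s)$ to a map into $Z_{r_0}$. The class of this map is nonzero in $\widetilde H_{\mu-1}(Y(s))$, hence also in $\widetilde H_{\mu-1}(Z_{[r_0,r-2]})$, because $Z_{[r_0,r-2]}\subseteq Y(s)$. Since $r$ can be arbitrarily large, the claim follows. $\Box$

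\section{The groups $\pei(S)$ and $\pet(S)$, and the affine Coxeter tessellations}\label{VALUES}

In general, Theorem \ref{main} expresses $\fl(G(S))$ through the lattice $\rho(G^0(S))$, which lies in the kernels of the index characters. In this section, the lattice is determined up to finite index under the following condition:
$$(*)\qquad\mbox{all cones of the fan are simplicial, and germs with the same cone have the same type.}$$
Under $(*)$, every wall $w\in\CW$ has a type, namely that of the germs with cone $w$. For a critical type $\tau$, let $h(\tau)$ be the number of walls of type $\tau$ in $\CW$. These walls form the support of $\chi_\tau$.

\begin{proposition}\label{image}
Suppose that $(*)$ holds and $S$ is infinite. Then $\rho(G^0(S))$ spans $\bigcap_\tau\ker(\chi_\tau)$. The group $G(S)$ has type $F_{\mu-1}$ but not $FP_\mu$, where $\mu$ is the least of the numbers $h(\tau)$, $\tau$ critical.
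\end{proposition}

{\it Proof}. Let $\CK$ be the Grothendieck group of the isomorphism classes of small sets under disjoint union. For each non-maximal type $\tau$ of $S$, fix a neighbourhood $O_\tau=D_\xi(c)$ of a germ $\xi$ of type $\tau$. Let $T$ be small. Each maximal germ of $T$, of type $\tau$ say, has a neighbourhood that is isomorphic to a neighbourhood of $\xi$ in $O_\tau$. Remove these neighbourhoods from $T$ and from the sets $O_\tau$, and use induction on the rank. This gives
\begin{equation}\label{class}
[T]=\sum_{\tau\ {\rm maximal\ in}\ T}\#_\tau(T)[O_\tau]+\ \mbox{a combination of the $[O_{\tau'}]$ with $\tau'$ non-maximal in $T$.}
\end{equation}

We claim that $[O_\tau]$ has finite order if $\tau$ is not critical. Such a type lies below a non-maximal type of $S$. By Lemma \ref{local}.(2), there are a germ $\xi$ of non-maximal type and a germ $\eta\in D_\xi(c)$ of type $\tau$ whose cone is a wall $w$ of $\xi$. We may take $c_w=f_w(\eta)$. Let $\nu\in\Lambda$ lie on the edge of the simplicial cone $C(\xi)$ opposite to $w$. The set
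$$T:=D_\xi(c)\setminus(D_\xi(c)+\nu)$$
has class zero in $\CK$ and contains $\eta$. The function $f_w$ is finite on $T$, so the cones of its germs are faces of $w$. By $(*)$ and Lemma \ref{local}.(2), $\tau$ is the only maximal type of $T$. The claim follows from (\ref{class}), by induction on the rank of $\tau$.

By the claim and (\ref{class}), the numbers $\#_\tau(T)$, $\tau$ critical, determine $[T]$ modulo a fixed finite subgroup of $\CK$.

Let $v\in L$ be annihilated by all the $\chi_\tau$, and put $U_m:=S\setminus D(c+mv)$ whenever $c+mv\geq c^0$. By Lemma \ref{index}, $|\#_\tau(U_m)-\chi_\tau(c)|\leq b$. So, the classes $[U_m]$ take at most $k$ values, where $k$ does not depend on $c$. Choose $c$ so large that $U_0,\ldots,U_k$ are defined and have at least two germs of each critical type. Then $[U_m]=[U_{m'}]$ for some $m\neq m'$, i.e. $U_m\sqcup T\simeq U_{m'}\sqcup T$ for a small set $T$. This gives two embeddings of $T$ in $U_m\sqcup T$, whose complements are $U_m$ and a copy of $U_{m'}$. By Lemma \ref{homog}, $U_m\simeq U_{m'}$. Together with the translation $D(c+mv)\ra D(c+m'v)$, this isomorphism is an element $g\in G^0(S)$ with $\rho(g)=(m'-m)v$.

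Since the cones are simplicial, $L$ has finite index in $\Z^\CW$. So, the vectors $v$ as above span $\bigcap\ker(\chi_\tau)$, and the first assertion follows. Hence the forms that vanish on $\rho(G^0(S))$ are the linear combinations of the $\chi_\tau$. The supports of the $\chi_\tau$ are disjoint, so $\mu(\rho(G^0(S)))=\min h(\tau)$. Now apply Theorem \ref{main}. $\Box$

\medskip

{\bf The orthohedral sets}. The {\em direction} of an orthant is the set of signed coordinate vectors that span it. Write an orthohedral set $S$ as a finite disjoint union of orthants. Call a set $Y$ of signed coordinate vectors {\em critical} if it is contained in the direction of one of these orthants and the largest directions containing it have $|Y|+1$ elements. For a critical $Y$, let $h(Y)$ be the number of orthants in the decomposition whose direction properly contains $Y$.

\begin{theorem}\label{ortho}
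Let $S$ be an orthohedral set of rank $n\geq1$ and height $h$.
\begin{enumerate}
\item The group $\pei(S)$ has type $F_{nh-1}$ but not $FP_{nh}$. In particular, $\fl(\pei(\Z^n))=n2^n-1$.
\item The group $\pet(S)$ has type $F_{\mu-1}$ but not $FP_\mu$, where $\mu=\min\{h(Y)\,|\,Y\ \mbox{is critical}\}$.
\end{enumerate}
\end{theorem}

{\it Proof}. The cones are the coordinate orthants, and two germs with the same cone differ by a translation. So, $(*)$ holds in both cases, and Proposition \ref{image} applies.

1. The type of a germ is determined by its rank. There are $h$ maximal germs, each with $n$ walls, and all the walls have the only critical type, that of rank $n-1$.

2. The types are the directions, ordered by inclusion, and the critical types are the critical sets $Y$. The maximal germs that have a wall of type $Y$ correspond to the $h(Y)$ orthants above, and each of them has exactly one such wall. $\Box$

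\medskip

For example, $\pei(\Z^2)$ has finiteness length $7$. The groups $\pei(\N^2)$ and $\pet(\Z^n)$ are finitely generated but not finitely presented. If $S$ is a stack of $h$ copies of the $k$-skeleton of $\N^n$, where $1\leq k\leq n$, then $\fl(\pet(S))=h(n-k+1)-1$. The case $k=n$ is Theorem \ref{known}.(2).

\begin{theorem}\label{weyl}
Let $\CH$ be the arrangement of an affine Weyl group $W$ with finite Weyl group $W_0$, and let $\Gamma\supseteq W$. Fix a Weyl chamber $C$. Let $k$ be the least size of an orbit, on the set of walls of $C$, of the stabilizer of $C$ in the point group of $\Gamma$. Then $G(\Omega)$ has type $F_{k|W_0|-1}$ but not $FP_{k|W_0|}$. If $\Gamma=W$ then $k=1$.
\end{theorem}

{\it Proof}. The fan is the Weyl fan, which is simplicial. The germs with a given cone correspond to the chambers of the subarrangement of the hyperplanes parallel to this cone. The reflections in these hyperplanes fix the cone and generate a group that is transitive on those chambers. So, $(*)$ holds, and the types are the orbits of the point group on the cones.

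There is one maximal germ for each Weyl chamber, and the critical types are the orbits of cones of codimension one. The closure of $C$ is a strict fundamental domain for $W_0$. Hence two walls of $C$ have the same type iff they lie in one orbit of the stabilizer of $C$. The numbers $h(\tau)$ are therefore the sizes of these orbits multiplied by $|W_0|$. Apply Proposition \ref{image}. $\Box$

\medskip

For the tessellation of the plane by equilateral triangles, with its full symmetry group, $|W_0|=6$ and $k=2$. The finiteness length is $11$.

\begin{theorem}\label{modsym}
Let $S$ be an orthohedral set of rank $n\geq2$ and height $h$. Then $\pei(S)/\sym(S)$ has type $F_{nh-1}$ but not $FP_{nh}$.
\end{theorem}

{\it Proof}. Let $H=G^0(S)$, so that $\mu=nh$. Replace each set $X_c$ by $X_c/\sym(S)$, i.e. identify embeddings that differ at finitely many tiles. Restriction is still defined. We obtain a cube complex with a map $p$, a flow that satisfies (\ref{flow}), and an action of $H/\sym(S)$. The critical germs have rank $n-1\geq1$, so the set of critical germs of $U_\alpha$ depends only on the class of $\alpha$. Lemmas \ref{index} and \ref{trans} pass to the classes. The proofs of Theorems \ref{levels} and \ref{main} use the complex in three further places.

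{\em The stabilizers}. The stabilizer of the class of $\alpha$ is $\pei(U_\alpha)/\sym(U_\alpha)$, where $U_\alpha$ has rank $n-1$ and height $>\mu$. If $n=2$ then $G^1(U_\alpha)=\sym(U_\alpha)$, so the stabilizer is virtually free abelian of finite rank. If $n>2$ then it has type $F_\mu$, by induction on $n$.

{\em Lemma \ref{link}}. Represent each simplex $\sigma$ of $F$ by an embedding that extends $\alpha$ exactly, and use its image in the choice of the sets $O_j$. The critical germs in this image do not depend on the representative. The embedding assigned to $(\sigma,\pi)$ is again injective, and on each face it agrees with the embedding assigned to that face outside a finite set. So, it defines a map of $\widehat F$ to the new link, and the rest of the proof is the same.

{\em Lemma \ref{sphere}}. In (\ref{agree}), require equality outside a finite set. The set $T_{\{w\}}\cap D(c'')$ contains a germ of rank $n-1\geq1$, hence infinitely many tiles. So, $\kappa([\beta_\epsilon,I])=0$ for $\epsilon\neq0$, as before.

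Therefore, $H/\sym(S)$ has type $F_{\mu-1}$ but not $FP_\mu$. $\Box$

\end{document}
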